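\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\dd}{{\boldsymbol\partial}}
\newcommand{\Sl}{\mathsf{S}}
\newcommand{\Cd}[1]{\textbf{[C$\dd$.#1]}}
\newcommand{\Sx}[1]{\textbf{[S.#1]}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\REG}{\mathsf{REG}}
\newcommand{\SMOOTH}{\mathsf{SMOOTH}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}

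\begin{document}

\title[Cartesian Slope Categories]{Cartesian Slope Categories and\\ Full Completeness for Smooth Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cartesian difference categories place derivatives and finite differences under common axioms. They leave open which operations a calculus containing both should have, and which laws. We answer both questions for computation over the real numbers. The operation is the slope $(f(x+ty)-f(x))/t$, with the step $t$ as an argument, and the laws are two equations expressing the Fermat property of Dubuc and Kock. Our main theorem concerns programs that use arithmetic, sign tests, unbounded loops, and calls to an unknown smooth function and its derivatives. If such a program computes a smooth functional on a connected open set of inputs, then it is equivalent there to a straight-line program that calls divided differences and never divides by zero. It follows that the everywhere defined smooth programs form exactly a free slope category over the rational functions without real poles. With rational constants, the translation is effective and equality is decidable. We also settle two questions of Alvarez-Picallo and Lemay. Their second-order identity holds in every Cartesian difference category. The hyperreal difference quotient violates their sixth axiom, and the remaining axioms are complete for it.
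\end{abstract}

\maketitle

\section{Introduction}

The Cartesian differential categories of Blute, Cockett and Seely~\cite{BCS} axiomatize the directional derivative. Change actions~\cite{AO} do the same for the discrete derivatives of incremental computation. Alvarez-Picallo and Lemay~\cite{AL} joined the two in Cartesian difference categories, where an operator $\eps$ plays the part of a step size: $\eps=0$ gives derivatives and $\eps=1$ gives finite differences. Ehrhard and Walch~\cite{EW} have recently obtained derivatives, Taylor expansions and finite differences from a single construction in models of linear logic.

Any such calculus invites two questions: whether it has all the laws, and whether it has all the operations. Plotkin~\cite{Plotkin} answered the first for partial differentiation. For the second, consider the program
\begin{equation}\label{eq:intro}
\textbf{if } x_1=x_2 \textbf{ then } f'(x_1) \textbf{ else } \frac{f(x_1)-f(x_2)}{x_1-x_2}.
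\end{equation}
Its output depends smoothly on $x_1$, $x_2$ and $f$. Yet it cannot be written using smooth maps, derivatives and difference quotients with fixed steps (Proposition~\ref{prop:necessary}). It is also an instance of the if-problem of automatic differentiation~\cite{BF}: differentiating each branch in $x_1$ gives $f''(x_1)$ on the diagonal, where the correct value is $f''(x_1)/2$. One can add \eqref{eq:intro} as a primitive. However, a program can hide a removable singularity in many other ways. It may divide by any computed quantity, pass the quotient back to $f$, branch on the result, and loop. One might therefore expect an endless supply of new primitives.

In this work we prove that one primitive is enough. We use the \emph{slope} $\Sl[f](x,y,t)$, the smooth extension of $(f(x+ty)-f(x))/t$, whose iterates include all divided differences. Our main result is the following definability theorem (Theorem~\ref{thm:main}).

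\begin{quote}
\emph{Suppose that a real-number program with calls to $f$ and its derivatives halts on a connected open set $U$ of inputs $(x,f)$, and that its output is smooth on $U$. Then the same output is computed by a finite sequence of arithmetic operations and divided differences of $f$, with no tests, in which no divisor vanishes anywhere on $U$.}
\end{quote}

Combined with an equational completeness theorem, this gives \emph{full completeness} (Theorem~\ref{thm:full}): the maps of a free slope category are in bijection with the everywhere defined smooth functionals that programs compute. So the calculus of slopes lacks neither an operation nor a law.

In Section~\ref{sec:cdc} we review Cartesian difference categories and prove the second-order identity left open in~\cite[Section 4.2]{AL}. In Section~\ref{sec:slope} we introduce Cartesian slope categories, construct normal forms, and prove equational completeness. Section~\ref{sec:programs} defines smooth programs and states the main theorem, which is proved in Section~\ref{sec:proof}. In Section~\ref{sec:full} we deduce full completeness and decidability. In Section~\ref{sec:hyper} we determine the laws of the hyperreal model proposed in~\cite[Section 8]{AL}.

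The slope and its characteristic property are not new. Single-sorted slope categories are the Fermat theories of Dubuc and Kock~\cite{DK}. Bertram, Gl\"ockner and Neeb~\cite{BGN} founded a general differential calculus on the slope, and Bertram~\cite[Problem 2]{Bertram} asked for the structure of its iterates. We take from Plotkin the use of Hermite interpolation to separate terms, and Theorem~\ref{thm:complete} extends his completeness theorem to slopes. Newton coefficients were used as coordinates on spaces of multijets by Grigoriev and Yakovenko~\cite{GY}. Strassen~\cite{Strassen} eliminated divisions from straight-line programs that compute polynomials and make no function calls. Reps and Rall~\cite{RR} compute divided differences of programs, and Vavasis~\cite{Vavasis} identifies branching as the obstacle to their method. In the semantics of automatic differentiation, tests are commonly handled by leaving them undefined at the boundary~\cite{AP} or by proving correctness almost everywhere~\cite{MP}. To our knowledge, the definability theorem and the resulting full completeness theorem are new.

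\section*{Conventions}
We write maps in a Cartesian category as terms, with variables standing for projections. Smooth means $C^\infty$, and $D^\alpha$ denotes a partial derivative. We fix a subfield $k\subseteq\RR$ of constants. A rational function has a \emph{pole} at a real point if its denominator in lowest terms vanishes there. We work with one unknown function $f=(f_1,\dots,f_r)$ of $n\geq1$ arguments. This covers any finite list of unknown functions, by adding dummy arguments.

\section{Cartesian Difference Categories}\label{sec:cdc}

In this section we recall the calculus with a fixed step and examine its sixth axiom. The results are used again only in Sections~\ref{sec:fix} and~\ref{sec:hyper}.

\subsection{The Axioms}
In a Cartesian left additive category~\cite{BCS}, every object is a commutative monoid and products carry the componentwise structure. An \textbf{infinitesimal extension} is an additive endomorphism $\eps$ of each object, again componentwise on products.

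\begin{defi}[{\cite[Section 4.2]{AL}}]
A \textbf{Cartesian difference category} has this structure together with a combinator sending $f:A\to B$ to $\dd[f]:A\times A\to B$, such that:
\begin{itemize}[leftmargin=5em]
\item[\Cd0] $f(x+\eps y)=f(x)+\eps\,\dd[f](x,y)$;
\item[\Cd1] $\dd[f+g]=\dd[f]+\dd[g]$, $\dd[0]=0$ and $\dd[\eps f]=\eps\,\dd[f]$;
\item[\Cd2] $\dd[f](x,y+z)=\dd[f](x,y)+\dd[f](x+\eps y,z)$ and $\dd[f](x,0)=0$;
\item[\Cd3] $\dd[p](x,y)=p(y)$ when $p$ is an identity or a projection;
\item[\Cd4] $\dd[\langle f,g\rangle]=\langle\dd[f],\dd[g]\rangle$;
\item[\Cd5] $\dd[g\circ f](x,y)=\dd[g](f(x),\dd[f](x,y))$;
\item[\Cd6] $\dd^2[f]((x,y),(0,z))=\dd[f](x+\eps y,z)$;
\item[\Cd7] $\dd^2[f]((x,y),(z,0))=\dd^2[f]((x,z),(y,0))$.
\end{itemize}
If \Cd6 is omitted, we speak of a \textbf{weak difference category}.
\end{defi}

\subsection{Powers of the Step}
Consider a weak difference category. For a term $G$ and a variable $v$, let $\dd_vG(a,b)$ be $\dd[G]$ at $v=a$, in the direction that is $b$ in the slot of $v$ and zero elsewhere. Put $L_vG=\dd_vG(0,v)$. By \Cd1--\Cd5, the operator $L_v$ preserves sums and $\eps$, kills terms not containing $v$, and commutes with substitutions not involving $v$. The same axioms give $\dd_vG(v,w)=L_w(G(v+w))$ for fresh $w$. For distinct variables, \Cd7 at the point $v=w=0$ gives $L_vL_w=L_wL_v$.

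Fix a variable $\xi$. For a term $g(\xi)$, possibly with other variables, and a fresh variable $v$ of the same type as $\xi$, define
\[ \Delta_j(v)g=L_v^j\big(g(\xi+v)\big)\qquad(j\geq0). \]
We may substitute for $v$ any term not containing $\xi$. These operators preserve sums and $\eps$. They commute with each other, because $\Delta_j(v)\Delta_l(w)g=L_v^jL_w^l\,g(\xi+v+w)$. Clearly $\Delta_0(0)=1$ and $\Delta_0(v+w)=\Delta_0(v)\Delta_0(w)$. The next lemma says that $\Delta_j$ behaves as a difference quotient with step $\eps^j$.

\begin{lem}\label{lem:delta} In a weak difference category:
\begin{enumerate}
\item for $j\geq1$, $\Delta_j(0)=0$, $\Delta_j(\eps v)=\eps\Delta_{j+1}(v)$ and $\Delta_0(\eps^jv)=1+\eps^j\Delta_j(v)$;
\item for $j\geq1$, $\Delta_j(v+w)=\Delta_j(v)+\Delta_0(\eps^jv)\Delta_j(w)$;
\item for $j\geq0$ and $G=\Delta_j(v)g$, we have $\dd_vG(v,w)=\Delta_0(\eps^jv)\Delta_{j+1}(w)g$.
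\end{enumerate}
\end{lem}
\begin{proof}
Applying \Cd0 and \Cd2 to $G$ at $v=0$ gives $\Delta_j(\eps v)=\Delta_j(0)+\eps\Delta_{j+1}(v)$ and $\Delta_{j+1}(0)=0$ for all $j\geq0$. This yields (i). Applying $L_w$ to $\Delta_0(v+w)=\Delta_0(v)\Delta_0(w)$ gives (iii) for $j=0$. Applying $L_w$ to (ii) gives (iii) for the same $j$. Finally, (iii) for $j$ gives (ii) for $j+1$:
\begin{align*}
\Delta_{j+1}(v+w)g&=\dd_vG(0,v)+\dd_vG(\eps v,w) \tag*{\Cd2}\\
&=\Delta_{j+1}(v)g+\Delta_0(\eps^{j+1}v)\Delta_{j+1}(w)g.
\end{align*}
So (ii) and (iii) follow together by induction.
\end{proof}

\begin{prop}\label{prop:identity} Every Cartesian difference category satisfies
\[ \eps\,\dd^2[f]((x,y),(z,0))=\eps^2\,\dd^2[f]((x,y),(z,0)). \]
\end{prop}
\begin{proof}
Axiom \Cd6 with $y=0$ says that $\Delta_2=\Delta_1$. Write $\Delta$ for both. Comparing Lemma~\ref{lem:delta}(ii) for $j=1$ and $j=2$, and using (i), we obtain
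\[ \Delta(v)f+\Delta(w)f+\eps\Delta(v)\Delta(w)f=\Delta(v)f+\Delta(w)f+\eps^2\Delta(v)\Delta(w)f. \]
Addition need not be cancellative, so we apply $L_vL_w$ instead of subtracting. This kills the first two summands on each side. It fixes the third, because $\Delta_2=\Delta_1$. It remains to note that $\Delta(v)\Delta(w)f=\dd^2[f]((\xi,v),(w,0))$.
\end{proof}

In particular, the result of~\cite[Section 4.2]{AL} that a nilpotent $\eps$ makes every derivative additive in its direction holds without its extra hypothesis.

\section{Cartesian Slope Categories}\label{sec:slope}

In this section we make the step an argument of the combinator. Two axioms then suffice, and terms have normal forms in Newton coordinates.

\subsection{The Slope Combinator}

\begin{defi}
A \textbf{Cartesian slope category} is a Cartesian category with a commutative ring object $R$, an $R$-module structure on each object (the usual one on $R$, and componentwise on products), and a \textbf{slope combinator}
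\[ \frac{f:A\to B}{\Sl[f]:A\times A\times R\to B} \]
such that:
\begin{itemize}[leftmargin=5em]
\item[\Sx1] $f(x+ty)=f(x)+t\,\Sl[f](x,y,t)$;
\item[\Sx2] if $G(x,s)=s\,g(x,s)$, then $\Sl[G]((x,0),(0,1),t)=g(x,t)$.
\end{itemize}
\end{defi}

By \Sx2, the map $t\,g(x,t)$ determines $g$. In other words, \emph{scalar variables can be cancelled}, and so $\Sl[f]$ is the only map satisfying \Sx1. Conversely, \Sx1 and cancellation imply \Sx2. When the objects are the powers of $R$ we thus recover the \textbf{Fermat theories} of~\cite{DK}. Cancellation shows at once that $\Sl$ preserves pairing, that it sends a projection $p$ to $p(y)$, and that it satisfies the chain rule
\[ \Sl[g\circ f](x,y,t)=\Sl[g]\big(f(x),\Sl[f](x,y,t),t\big). \]

\begin{exa}
The category $\SMOOTH$ of smooth maps between the spaces $\RR^m$ is a Fermat theory, with $\Sl[f](x,y,t)=\int_0^1Df(x+sty)y\,ds$. Polynomial maps over $k$ form a Fermat subtheory. So do the rational maps over $k$ without real poles, since
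\[ \Sl[1/q](x,y,t)=-\frac{\Sl[q](x,y,t)}{q(x)\,q(x+ty)}. \]
We denote this last theory by $\REG_k$.
\end{exa}

\subsection{Fixing the Step}\label{sec:fix}

\begin{prop}\label{prop:fix}
Let $h$ be a global element of $R$. Then $\eps x=hx$ and $\dd_h[f](x,y)=\Sl[f](x,y,h)$ make a Cartesian slope category into a weak difference category. It is a Cartesian difference category if and only if $h^2=h$.
\end{prop}
\begin{proof}
For \Cd0--\Cd5, take a variable $t$ as the step, multiply by $t$, use \Sx1, cancel $t$, and set $t=h$. Next, by the chain rule, $\dd_h^2[f]((x,y),(z,w))$ is the value at $t=h$ of $H=\Sl[\Sl[f]]((x,y,t),(z,w,0),t)$. By \Sx1,
\[ t^2H=f(x+ty+tz+t^2w)-f(x+ty)-f(x+tz)+f(x). \]
This is symmetric in $y$ and $z$, which gives \Cd7. It also gives $\dd_h^2[f]((x,y),(0,w))=\Sl[f](x+hy,w,h^2)$, so \Cd6 holds if $h^2=h$. Conversely, $f(x)=x^2$ has $\Sl[f](0,1,t)=t$, so \Cd6 forces $h^2=h$.
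\end{proof}

Thus each slope category carries a derivative, at $h=0$, and finite differences, at $h=1$.

\subsection{Divided Differences}
We now work in a Fermat theory. For a term $g$ with a chosen scalar variable, put $g[a_0]=g(a_0)$. Define $g[a_0,\dots,a_{j+1}]$ as the slope of $g[a_0,\dots,a_j]$ in the variable $a_j$, with direction $1$ and step $a_{j+1}-a_j$. The $a_j$ are called \textbf{knots}. For $f:R^n\to R^r$ and nonempty lists of knots $\mathbf b_1,\dots,\mathbf b_n$, doing this in each argument gives the \textbf{divided difference} $f[\mathbf b_1;\dots;\mathbf b_n]$.

For $a=(a_0,\dots,a_{\ell-1})$ and $I_\ell=\{0,\dots,\ell-1\}^n$, define the Newton coefficients and the Newton polynomial by
\[ Z(f;a)=\big(f[a_0,\dots,a_{\alpha_1};\dots;a_0,\dots,a_{\alpha_n}]\big)_{\alpha\in I_\ell},\qquad
N(a,z)(y)=\sum_{\alpha\in I_\ell}z_\alpha\prod_{i=1}^n\prod_{j<\alpha_i}(y_i-a_j). \]
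Restricting $Z(f;a)$ to $I_j$ gives $Z(f;a_0,\dots,a_{j-1})$.

\begin{lem}\label{lem:newton} In every Fermat theory:
\begin{enumerate}
\item divided differences are linear in $f$ and symmetric in each list, and replacing a knot $b$ by $b+ty$ adds $ty$ times the divided difference containing both $b$ and $b+ty$;
\item $Z(N(a,z);a)=z$;
\item if each $\mathbf b_i$ is a sublist of $a$, then $f[\mathbf b_1;\dots;\mathbf b_n]=N(a,Z(f;a))[\mathbf b_1;\dots;\mathbf b_n]$, which is an integer polynomial in $a$ and $Z(f;a)$.
\end{enumerate}
\end{lem}
\begin{proof}
By substitution, it suffices to treat lists of distinct variables (in (i), use a new variable in place of $b+ty$). A difference $a-b$ of distinct variables can be cancelled, by the change of variables $a=b+t$. Hence the ring of scalar terms embeds in its localization at these differences. There the divided differences are given by their usual recursion from the values of $f$ on a grid. The statements are then the classical facts about Newton interpolation~\cite{deBoor}, applied in each argument. In particular, (iii) holds because $f$ and $N(a,Z(f;a))$ agree on the grid $\{a_0,\dots,a_{\ell-1}\}^n$.
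\end{proof}

In $\SMOOTH$ we use two further classical facts~\cite{deBoor}. First, by the Hermite--Genocchi formula, a divided difference is an integral of a derivative of $f$, so it is jointly continuous in $f$ and the knots. Second, for each pattern of coincidences within the lists there is a \textbf{confluent formula}. It writes $f[\mathbf b_1;\dots;\mathbf b_n]$ as a linear combination of values $D^\alpha f(b_1,\dots,b_n)$ with $b_i\in\mathbf b_i$, whose coefficients are polynomials over $\QQ$ in the inverses of the nonzero differences within each list. If each $\mathbf b_i$ consists of $\alpha_i+1$ copies of $b_i$, the formula is $D^\alpha f(b)/\alpha!$.

\subsection{Charts and Equational Completeness}
We consider two choices of \emph{base operations}: the maps of a Fermat theory $\BB$, or the operations $+,-,\times,\div$ on real numbers with constants in $k$.

\begin{defi}
A \textbf{Newton program} with inputs $x=(x_1,\dots,x_m)$ is a straight-line program in which each instruction applies to earlier values either a base operation or a component of a divided difference of $f$. A \textbf{base program} uses only base operations. A \textbf{chart} is a list of base programs $\rho_0,\dots,\rho_{\ell-1}$, used to define
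\[ \chi_0=x,\qquad a_j=\rho_j(\chi_j),\qquad \chi_{j+1}=\big(x,Z(f;a_0,\dots,a_j)\big). \]
We write $\chi=\chi_\ell$.
\end{defi}

So in a chart, each knot may depend on the Newton coefficients at the earlier knots.

\begin{lem}\label{lem:normal}
For finitely many Newton programs there is one chart $\chi$ such that each of them equals $\rho(\chi)$ for some base program $\rho$. In the presence of division, $\chi$ and $\rho(\chi)$ are defined wherever all the given programs are.
\end{lem}
\begin{proof}
Concatenate the programs and proceed along the instructions. A base operation needs no change of chart. At a divided difference, all the entries are already base programs in the current chart. Append them, with repetitions, as new knots. The old coordinates are among the new ones, and Lemma~\ref{lem:newton}(iii) expresses the instruction as a polynomial in the knots and the new coordinates. The only divisions performed are those of the original programs.
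\end{proof}

The coordinates of a chart can be prescribed freely, even where knots collide.

\begin{lem}\label{lem:section}
Consider a chart over the real numbers and a smooth $g:\RR^n\to\RR^r$. For real $x$ and $z=(z_\alpha)_{\alpha\in I_\ell}$ such that all the numbers $a_j=\rho_j(x,z|_{I_j})$ are defined, put
\[ \sigma_g(x,z)=\big(x,\;g+N(a,z-Z(g;a))\big). \]
Then $\chi(\sigma_g(x,z))=(x,z)$.
\end{lem}
\begin{proof}
Let $f$ be the second component. Lemma~\ref{lem:newton}(i) and (ii) give $Z(f;a)=z$. If $\chi_j(x,f)=(x,z|_{I_j})$ and the earlier knots are $a_0,\dots,a_{j-1}$, then the next knot is $a_j$, and so $\chi_{j+1}(x,f)=(x,z|_{I_{j+1}})$. The claim follows by induction.
\end{proof}

Since the axioms are equations, we can form the Fermat theory $\BB\langle f\rangle$ obtained by freely adjoining a map $f:R^n\to R^r$ to $\BB$. Its maps are terms built from $\BB$, $f$ and $\Sl$, modulo the Cartesian laws, the equations of $\BB$, \Sx1 and \Sx2.

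\begin{thm}\label{thm:complete}
Let $\BB$ be a Fermat subtheory of $\SMOOTH$. Every map $R^m\to R$ of $\BB\langle f\rangle$ is given by a Newton program over $\BB$. Two such maps are equal if and only if they define the same function for every real polynomial $f$.
\end{thm}
\begin{proof}
Changing the knots one at a time in Lemma~\ref{lem:newton}(i), and cancelling $t$, shows that the slope of a divided difference is a Newton program. By the chain rule, tuples of Newton programs are closed under $\Sl$. They contain $\BB$ and $f$ and are closed under composition, so they exhaust $\BB\langle f\rangle$.

Equal maps define equal functions because $\SMOOTH$ is a Fermat theory. Conversely, write two maps as $\rho(\chi)$ and $\rho'(\chi)$ by Lemma~\ref{lem:normal}. If they agree for polynomial $f$, then evaluation at $\sigma_0(x,z)$ gives $\rho(x,z)=\rho'(x,z)$ for all real $(x,z)$. Hence $\rho=\rho'$ in $\BB$.
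\end{proof}

\section{Smooth Programs}\label{sec:programs}

In this section we describe the model of computation and state the main theorem. The space of inputs is
\[ \V=\RR^m\times C^\infty(\RR^n,\RR^r), \]
with the Fr\'echet topology of uniform convergence of all derivatives on compact sets. Let $V_d\subseteq\V$ be the finite-dimensional subspace on which $f$ is a polynomial of degree at most $d$. The union of the $V_d$ is dense in $\V$.

\begin{defi}
A \textbf{program} is a rooted tree of instructions, possibly infinite. Each instruction does one of the following, using the inputs $x_i$ and the values computed earlier on its branch:
\begin{enumerate}
\item it introduces a constant of $k$, or applies one of $+,-,\times,\div$;
\item it \emph{calls} some $D^\alpha f_i$ at a tuple of values;
\item it \emph{tests} whether a value is negative, zero or positive, and branches accordingly;
\item it outputs a value and stops.
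\end{enumerate}
The program \textbf{computes} $\Phi:U\to\RR$, where $U\subseteq\V$, if on each input $\omega\in U$ it stops with output $\Phi(\omega)$ without having divided by zero.
\end{defi}

Unfolding a Blum--Shub--Smale machine~\cite{BSS} with an oracle for $f$ and its derivatives gives such a tree. Loops and recursion are therefore allowed, and we assume no bound on the running time or on the order of the derivatives called.

\begin{defi}
Let $U\subseteq\V$ be open. A functional $\Phi:U\to\RR$ is \textbf{smooth} if it is continuous and its restriction to each $U\cap V_d$ is smooth. A Newton program over $+,-,\times,\div$ is \textbf{safe} on $U$ if none of its divisors vanishes at any point of $U$.
\end{defi}

This is a weak notion of smoothness. It follows from smoothness in the convenient sense, since convenient smooth maps on open subsets of Fr\'echet spaces are continuous~\cite[Theorem 4.11]{KM}.

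\begin{thm}[Definability]\label{thm:main}
Let $U\subseteq\V$ be nonempty, open and connected. For $\Phi:U\to\RR$, the following are equivalent:
\begin{enumerate}
\item $\Phi$ is smooth and is computed by a program with constants in $k$;
\item $\Phi$ is computed by a Newton program with constants in $k$ that is safe on $U$.
\end{enumerate}
\end{thm}

The implication from (ii) to (i) is easy. Divided differences are continuous, and for polynomial $f$ they are polynomial in the knots and the coefficients of $f$. So a safe Newton program is smooth. A program computes a divided difference by testing which knots coincide and using the confluent formula. The converse is proved in Section~\ref{sec:proof}.

\begin{exa}
Program \eqref{eq:intro} computes $f[x_1,x_2]$. For an example with a nested call, take Steffensen's root-finding step
\[ \textbf{if } f(x)=0 \textbf{ then } x \textbf{ else } x-\frac{f(x)^2}{f(x+f(x))-f(x)}. \]
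The quotient tends to the form $0/0$ as the iteration converges. Near an input at which $x$ is a simple root of $f$, the program is equivalent to the safe Newton program $x-f(x)/f[x,x+f(x)]$.
\end{exa}

\section{Eliminating Tests and Unsafe Divisions}\label{sec:proof}

In this section we prove that (i) implies (ii) in Theorem~\ref{thm:main}, and $U$ is as in that theorem. We first show that a single branch of the program determines $\Phi$. That branch may call $f$ at arguments that have poles, so it does not yet give a chart. The key step is to show that every argument on which the output really depends is free of poles. We can then work by induction on the nesting of calls.

\subsection{The Field of Expressions}
An \textbf{expression} $E$ is a finite program without tests. It defines a continuous function on the open set $\dom E\subseteq\V$ where it does not divide by zero. If $\dom E$ meets $V_d$, then it is dense in $V_d$, and $E$ is given there by a rational function with no pole in $\dom E$.

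We now evaluate expressions formally. Put $K_{-1}=\emptyset$ and $K_0=k(x_1,\dots,x_m)$. Obtain $K_{j+1}$ from $K_j$ by adjoining independent indeterminates
\[ u^i_{a,\alpha}\qquad(1\le i\le r,\quad a\in K_j^n\setminus K_{j-1}^n,\quad \alpha\in\mathbb N^n), \]
and let $K=\bigcup_jK_j$. We call $a$ the \textbf{node} of $u^i_{a,\alpha}$. The \textbf{depth} of $\varphi\in K$ is the least $j$ with $\varphi\in K_j$. An expression can be run in $K$, with the call $D^\alpha f_i(a)$ returning $u^i_{a,\alpha}$. If no division by zero occurs, we call $E$ \textbf{valid} and write $[E]$ for its \textbf{formal value}. Every element of $K$ is a formal value.

We use Hermite interpolation in the following form: finitely many partial derivatives at finitely many distinct points of $\RR^n$ can be prescribed arbitrarily by a polynomial (see~\cite{Plotkin}).

\begin{lem}\label{lem:formal} Let $E$ be an expression.
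\begin{enumerate}
\item $E$ is valid if and only if $\dom E\neq\emptyset$. In that case $\dom E$ is dense in $\V$, and dense in $V_d$ for all large $d$.
\item If $[E]=0$, then $E$ vanishes on $\dom E$.
\item If $[E]\neq0$, then $E$ is nonzero on a dense open subset of $\V$, and of $V_d$ for all large $d$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $\omega\in\dom E$, and run $E$ at $\omega$ and in $K$ side by side. Assign to each $x_i$ its value at $\omega$. Assign to each new indeterminate the real number returned by the call that first produces it. By induction, each formal value is a rational function of the indeterminates met so far, has no pole at this assignment, and specializes to the corresponding real value. Indeed, a divisor specializes to a nonzero number, so we may divide by it. If an indeterminate is produced a second time, the two calls have the same formal node, hence the same real arguments and the same result. This proves that $E$ is valid, and it proves (ii).

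Conversely, let $E$ be valid. Choose real values for the finitely many indeterminates in its formal run so that no intermediate value has a pole, nonzero values stay nonzero, and distinct nodes stay distinct. Choose a polynomial $f$ whose derivatives at the specialized nodes take the chosen values. By induction, the real run produces the specializations of the formal values. So $\dom E$ meets $V_d$ for all large $d$, and (i) follows. For (iii), apply (i) to $1/E$.
\end{proof}

Consequently each $\varphi\in K$ determines a rational function $\varphi_d$ on $V_d$ for all large $d$.

\begin{defi}
An element $\varphi\in K$ is \textbf{regular} if $\varphi_d$ has no pole in $U\cap V_d$ for all large $d$.
\end{defi}

\subsection{One Branch Suffices}
We use two standard facts about a semialgebraic subset of $\RR^M$: it has finitely many connected components, and its boundary lies in a proper algebraic subset~\cite[Chapter 2]{BCR}.

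\begin{lem}\label{lem:rational} Let $\psi$ be a smooth function on an open set $W\subseteq\RR^M$.
\begin{enumerate}
\item If $p$ and $q\neq0$ are coprime polynomials and $q\psi=p$ near $\zeta\in W$, then $q(\zeta)\neq0$.
\item Suppose that $W$ is connected and is covered by countably many semialgebraic sets $T_\nu$, and that on each $T_\nu\cap W$ the function $\psi$ agrees with a rational function having no pole there. Then $\psi$ is the restriction of a single rational function.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), taking Taylor series shows that $q$ divides $p$ in the ring of formal power series at $\zeta$. The completion of a Noetherian local ring is faithfully flat over it~\cite[Theorem 8.14]{Matsumura}, so $q$ divides $p$ in the local ring at $\zeta$. Thus $q$ divides $sp$ for a polynomial $s$ with $s(\zeta)\neq0$. By coprimality $q$ divides $s$, so $q(\zeta)\neq0$.

For (ii), let $\Sigma\subseteq W$ be the set of points near which $\psi$ is not a rational function. It is closed in $W$ and lies in the union of the boundaries of the $T_\nu$. Suppose that it is nonempty. The Baire category theorem, applied to $\Sigma$, gives a point $\zeta\in\Sigma$, an open ball $B\subseteq W$ around $\zeta$, and a proper algebraic set $H$ with $\Sigma\cap B\subseteq H$.

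On each of the finitely many components of $B\setminus H$, the function $\psi$ is a single rational function $p/q$. If $\zeta$ lies in the closure of that component, then $q\psi-p$ has zero Taylor series at $\zeta$. So $p/q$ is determined by the Taylor series of $\psi$ at $\zeta$, and it is the same for all such components. Their union is dense in a neighbourhood of $\zeta$. Hence $q\psi=p$ near $\zeta$, and (i) gives $\zeta\notin\Sigma$, a contradiction. So $\Sigma$ is empty, and the claim follows by connectedness.
\end{proof}

\begin{prop}\label{prop:branch}
If a program computes a smooth $\Phi:U\to\RR$, then there is a valid expression $E$ such that $\Phi=E$ on $U\cap\dom E$. Moreover, $[E]$ is regular.
\end{prop}
\begin{proof}
Each test or output instruction determines an expression, namely the computation along the path leading to it. There are countably many of these. By Lemma~\ref{lem:formal}(iii) and the Baire category theorem in $\V$, there is $\omega^*\in U$ at which all those with a nonzero formal value are defined and nonzero.

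Run the program on $\omega^*$, and let $E$ be the expression of the output reached. A tested expression that is zero at $\omega^*$ must have formal value zero, so it vanishes on its whole domain. Every other tested expression keeps its sign near $\omega^*$. Hence all inputs in an open neighbourhood $U_0\subseteq U$ of $\omega^*$ follow the same path, and $\Phi=E$ on $U_0$.

Let $\omega\in U\cap\dom E$ be a polynomial input. Join it to $U_0$ by a polygonal path in $U$. After a small perturbation all the vertices are polynomial inputs, so the path lies in a component $W$ of $U\cap V_d$ for some $d$. The inputs in $V_d$ that reach a given output instruction form a semialgebraic set, on which the output is rational. By Lemma~\ref{lem:rational}(ii), $\Phi$ is rational on $W$. It agrees with $E$ on $W\cap U_0$, and therefore at $\omega$.

By density and continuity, $\Phi=E$ on all of $U\cap\dom E$. For large $d$, write $[E]_d=p/q$ in lowest terms. Then $q\Phi=p$ on $U\cap V_d$, so $[E]$ is regular by Lemma~\ref{lem:rational}(i).
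\end{proof}

\subsection{Essential Nodes Are Regular}
For each indeterminate $u$ of positive depth, define a derivation $\delta_u$ of $K$ over $K_0$ by recursion on depth:
\begin{equation}\label{eq:derivation}
\delta_u(u^i_{a,\alpha})=\mathbf 1_{\{u^i_{a,\alpha}=u\}}+\sum_{l=1}^nu^i_{a,\alpha+e_l}\,\delta_u(a_l).
\end{equation}
It measures the total effect of perturbing the result of one call, including the effect on the arguments of later calls. The proof of the next lemma adapts the idea behind Fatou's lemma on rational power series with integer coefficients~\cite{Fatou}.

\begin{lem}\label{lem:nodes}
Let $\varphi$ be regular, and let $u$ be an indeterminate with node $b$. If $\delta_u\varphi\neq0$, then $b_1,\dots,b_n$ are regular.
\end{lem}
\begin{proof}
Choose an expression $E$ for $\varphi$, and list its calls as $D^{\alpha_\nu}f_{i_\nu}(E_\nu)$. Applying the chain rule along $E$ gives expressions $C_\nu$, defined wherever $E$ is, such that
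\begin{equation}\label{eq:variation}
\frac{d}{ds}\Big|_{s=0}E(x,f+sg)=\sum_\nu C_\nu\cdot D^{\alpha_\nu}g_{i_\nu}(E_\nu)
\end{equation}
on $\dom E$, for every smooth $g$. At a call, the chain rule is the recursion \eqref{eq:derivation}. So for any indeterminate $u'$, the element $\delta_{u'}\varphi$ is the sum of the $[C_\nu]$ over the calls with formal value $u'$.

Let $i$ be the upper index of $u$, and put $c_{a,\alpha}=\delta_{u^i_{a,\alpha}}\varphi$. Only finitely many of these are nonzero. Take $d$ so large that:
\begin{itemize}
\item $\dom E$ meets $V_d$;
\item on $V_d$, the nonzero $c_{a,\alpha}$ stay nonzero and the distinct nodes of $E$ stay distinct, as rational functions;
\item $\varphi_{d'}$ has no pole in $U\cap V_{d'}$ for any $d'\geq d$.
\end{itemize}
From now on we regard the $c_{a,\alpha}$ and the nodes as rational functions on $V_d$. Fix $\omega\in U\cap V_d$, and let $\cO$ be the ring of real rational functions on $V_d$ with no pole at $\omega$. We must show that each $b_l$ lies in $\cO$. For $g\in\cO[y_1,\dots,y_n]$, put
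\[ \Lambda(g)=\sum_{a,\alpha}c_{a,\alpha}\,D^\alpha g(a), \]
where $D^\alpha$ acts on $y$.

We claim that $\Lambda(g)\in\cO$. If $g$ is a monomial in $y$, choose $d'\geq\max(d,\deg g)$. By \eqref{eq:variation}, $\Lambda(g)$ is the restriction to $V_d$ of the derivative of $\varphi_{d'}$ in the direction that adds $g$ to $f_i$. This derivative has no pole at $\omega$. The general case follows by $\cO$-linearity.

We now choose a polynomial that isolates the node $b$. Take $\beta$ with $c_{b,\beta}\neq0$ and $|\beta|$ maximal. For each other node $a$ of $E$, take $l(a)$ with $a_{l(a)}\neq b_{l(a)}$. Let $M$ exceed all the orders $|\alpha_\nu|$, and put
\[ g(y)=\gamma\,(y-b)^\beta\prod_{a\neq b}(y_{l(a)}-a_{l(a)})^M, \]
where $\gamma\in\cO\setminus\{0\}$ clears the denominators. In $\Lambda(y_l^j\,g)$, all the terms at nodes other than $b$ vanish. At $b$, a term can survive only if $\alpha\geq\beta$ and $|\alpha|\leq|\beta|$, that is, if $\alpha=\beta$. Therefore
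\[ \Lambda(y_l^j\,g)=c\,b_l^j,\qquad\text{where } c=\gamma\,\beta!\,c_{b,\beta}\prod_{a\neq b}(b_{l(a)}-a_{l(a)})^M\neq0. \]
So $c\,b_l^j\in\cO$ for every $j\geq0$. Since $\cO$ is a unique factorization domain, no prime can occur in $b_l$ with negative exponent. Hence $b_l\in\cO$.
\end{proof}

\subsection{Regular Elements Are Safe}
Let $P$ be a Newton program that is safe on $U$. We expand it into an expression, one instruction at a time. Each divided difference is replaced by the confluent formula for the pattern of coincidences among the formal values of its knots.

By induction, this expression is valid and agrees with $P$ on the part of $U$ where it is defined. Indeed, knots with equal formal values have equal real values, by Lemma~\ref{lem:formal}(ii). The other differences within a list are inverted in the formula, so they are nonzero on its domain. Finally, a divisor of $P$ vanishes nowhere on $U$, so it has a nonzero formal value by Lemma~\ref{lem:formal}(i) and (ii).

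Write $[P]$ for the formal value of the expansion. By Lemma~\ref{lem:formal} and continuity, two safe programs have the same formal value if and only if they agree on $U$. The values $[P]$ form a $k$-subalgebra $\cA\subseteq K$ containing the $x_i$.

Let $\cF\subseteq K$ be the field generated over $K_0$ by the indeterminates whose node lies in $\cA^n$. The calls in the expansion of $P$ are made at tuples of knots, and knots are values of safe programs. So $\cA\subseteq\cF$. Conversely, each generator of $\cF$ lies in $\cA$, being $\alpha!$ times a divided difference with repeated knots. Hence \emph{$\cF$ is the field of fractions of $\cA$}.

\begin{prop}\label{prop:regular} Every regular element of $K$ lies in $\cA$. \end{prop}
\begin{proof}
Let $\varphi$ be regular, and assume the result for all elements of smaller depth.

\emph{Step 1: $\varphi\in\cF$.} Suppose not. Then some indeterminate on which the rational function $\varphi$ depends has its node outside $\cA^n$. Choose such an indeterminate $u$ of maximal depth, and let $b$ be its node.

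By \eqref{eq:derivation}, $\delta_u$ vanishes on all elements of smaller depth than $u$. It also vanishes on $\cF$, by induction on depth. Indeed, a generator of $\cF$ differs from $u$, and the coordinates of its node are rational functions of $x$ and of generators of $\cF$ of smaller depth.

Now consider any indeterminate of positive depth on which $\varphi$ depends. Either its node lies in $\cA^n$, or the coordinates of its node have smaller depth than $u$. In both cases $\delta_u$ kills the node. So $\delta_u\varphi$ is the ordinary partial derivative of $\varphi$ with respect to $u$, which is nonzero in characteristic zero. By Lemma~\ref{lem:nodes}, the $b_l$ are regular. They have smaller depth than $\varphi$, so $b\in\cA^n$. This is a contradiction.

\emph{Step 2: $\varphi\in\cA$.} By Step 1, $\varphi=[P]/[Q]$ for safe programs $P$ and $Q$ with $[Q]\neq0$. By Lemma~\ref{lem:normal}, write $P=\rho(\chi)$ and $Q=\rho'(\chi)$ for a chart $\chi$ that is safe on $U$. Write the rational function $\rho/\rho'$ as $p/q$, with $p$ and $q$ coprime polynomials over $k$. They remain coprime over $\RR$. We have $q(\chi)P=p(\chi)Q$ on $U$, so $[q(\chi)]\,\varphi=[p(\chi)]$. By density and continuity,
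\begin{equation}\label{eq:quotient}
q(\chi)\,\varphi_d=p(\chi)\quad\text{on } U\cap V_d,\text{ for all large } d.
\end{equation}

Let $\omega=(x,f)\in U$ and $\zeta=\chi(\omega)$. In the notation of Lemma~\ref{lem:section}, $\sigma_f(\zeta)=\omega$, and $\sigma_g(\zeta)$ depends continuously on $g$. So there is a polynomial $g$ with $\sigma_g(\zeta)\in U$. Then $\sigma_g$ is a smooth map from a neighbourhood of $\zeta$ into $U\cap V_d$, for all large $d$. Composing \eqref{eq:quotient} with it gives
\[ q\cdot(\varphi_d\circ\sigma_g)=p\quad\text{near }\zeta. \]
By Lemma~\ref{lem:rational}(i), $q(\zeta)\neq0$. Thus the Newton program $p(\chi)/q(\chi)$ is safe on $U$, and its formal value is $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i), and take $E$ from Proposition~\ref{prop:branch}. By Proposition~\ref{prop:regular}, $[E]=[P]$ for a safe Newton program $P$. Then $\Phi=P$ on a dense subset of $U$, by Lemma~\ref{lem:formal}. Both are continuous, so they agree on $U$.
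\end{proof}

\section{Full Completeness}\label{sec:full}

In this section we take $U=\V$ and identify the smooth programs with the maps of a free Cartesian slope category.

\subsection{The Category of Smooth Programs}

\begin{thm}[Full completeness]\label{thm:full}
For every $m$, interpretation is a bijection from the maps $R^m\to R$ of $\REG_k\langle f\rangle$ to the smooth functionals $\V\to\RR$ computed by programs with constants in $k$. So these functionals form a Cartesian slope category isomorphic to $\REG_k\langle f\rangle$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:complete}, each map is a Newton program over $\REG_k$, hence safe on $\V$, and interpretation is injective. Conversely, let $\Phi$ be smooth and computed by a program. By Theorem~\ref{thm:main} and Lemma~\ref{lem:normal}, $\Phi=\rho(\chi)$ with no division by zero on $\V$. If $\rho_0,\dots,\rho_{j-1}$ are defined everywhere, then $\chi_j$ is surjective by Lemma~\ref{lem:section}, so $\rho_j$ is defined everywhere too. The same argument applies to $\rho$. Hence all these base programs define maps of $\REG_k$.
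\end{proof}

For $k=\QQ$, the category has a short presentation. The theory $\REG_\QQ$ is the theory of commutative rings in which every element $1+y_1^2+\dots+y_s^2$ has an inverse. Indeed, the free such ring is the localization of $\mathbb Z[x]$ at the elements of this form. It contains $\QQ$, and by the real Nullstellensatz over $\QQ$ every $q\in\QQ[x]$ without real zeros divides some $1+\sum p_i^2$ with $p_i\in\QQ[x]$ (see~\cite[Chapter 4]{BCR}). So the ring operations, these inverses and the slope generate all smooth programs with rational constants. The ring and inverse laws, \Sx1 and \Sx2 prove all the equations between them.

\begin{cor}\label{cor:effective}
Equality in $\REG_\QQ\langle f\rangle$ is decidable. There is an algorithm that, given an oracle Blum--Shub--Smale machine with rational constants computing a smooth functional on $\V$, returns an equivalent term. In particular, one can decide whether two such machines are equivalent.
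\end{cor}
\begin{proof}
The field $K$ is computable, and the passage from a term to a Newton program and then to its formal value is effective. Two terms are equal exactly when their formal values are, by Theorem~\ref{thm:complete}.

Given a machine, run it on the polynomial inputs with rational coefficients until one is found on which every test with outcome zero has formal value zero. Such an input exists in the set $U_0$ of Proposition~\ref{prop:branch}. For any such input, the proof of that proposition shows that the expression $E$ of its path agrees with the functional on $\dom E$. Now enumerate terms until one has formal value $[E]$. This search ends by Theorem~\ref{thm:full}.
\end{proof}

This resolves the if-problem for these programs. Once a program has been translated to a term, the chain rule computes its derivatives and divided differences of all orders correctly at every input.

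\subsection{Fixed Steps Do Not Suffice}
The step must be an argument of the combinator. A related independence result for holomorphic germs is~\cite[Theorem A]{JKLS}.

\begin{prop}\label{prop:necessary}
The functional $f[x_1,x_2]$ cannot be built from $f$ and arbitrary smooth maps using composition, pairing and the combinators $\dd_h$ for $h\in\RR$, including $h=0$.
\end{prop}
\begin{proof}
By the chain rule, such a term is a straight-line program using smooth maps and calls to derivatives of $f$. Set $(x_1,x_2)=(0,t)$ and differentiate at $f=0$ in the direction $g$. We obtain
\[ g[0,t]=\sum_\nu c_\nu(t)\,g^{(j_\nu)}(a_\nu(t)), \]
a finite sum in which $c_\nu$ and $a_\nu$ are smooth and independent of $g$. For $t\neq0$, Hermite interpolation lets us compare the coefficients of $g(t)$. This gives $1/|t|\leq\sum_\nu|c_\nu(t)|$, which is impossible near $t=0$.
\end{proof}

\section{The Hyperreal Difference Quotient}\label{sec:hyper}

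In this section we return to the language of Section~\ref{sec:cdc}, which has no multiplication or subtraction. Fix a nonzero infinitesimal $h$ in a hyperreal field ${}^*\RR$. On all functions between powers of ${}^*\RR$, put
\[ \eps x=hx,\qquad \dd[f](x,y)=h^{-1}\big(f(x+hy)-f(x)\big). \]
This \textbf{hyperreal model} was proposed in~\cite[Section 8]{AL}, with \Cd7 left to be checked. Since $h$ can be cancelled, the calculation in Proposition~\ref{prop:fix} applies. It shows that the model is a weak difference category, so \Cd7 holds, and that \Cd6 fails for $f(x)=x^2$. No other law is needed in its place.

\begin{thm}\label{thm:hyper}
Consider terms over a base object $X$, built from a symbol $f:X^n\to X^r$ by composition, pairing, projections, $0$, $+$, $\eps$ and $\dd$. An equation between such terms holds in all weak difference categories if and only if it holds in the hyperreal model with $X={}^*\RR$. It is enough to test real polynomials $f$.
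\end{thm}
\begin{proof}
We construct normal forms and show that the model separates them. Let
\[ F_{j_1\dots j_s}(v_1,\dots,v_s)=\big(\Delta_{j_1}(v_1)\cdots\Delta_{j_s}(v_s)f\big)(0), \]
so that $f=F_0$. By \Cd2, $\dd[F_{j_1\dots j_s}]$ is a sum of partial differences at shifted arguments. By Lemma~\ref{lem:delta}(iii), each of these is another $F$, applied to arguments built from variables by $+$ and $\eps$. By the chain rule, every term therefore equals one built from variables by $0$, $+$, $\eps$ and the components of the maps $F$.

Define \emph{atoms} inductively. Each variable $x_i$ of type $X$ is an atom. So is $(\mu f_i)(0)$, where $\mu$ is a monomial in commuting symbols $\Delta_j(be_l)$. Here $j\geq0$, $b$ is an atom, and $be_l$ is the tuple with $b$ in position $l$ and zero elsewhere. If $y$ is a tuple of $\mathbb N[\eps]$-linear combinations of atoms, then Lemma~\ref{lem:delta}(i), (ii) and the laws of $\Delta_0$ write $\Delta_j(y)$ as an $\mathbb N[\eps]$-linear combination of such monomials. Hence every term of type $X$ provably equals an $\mathbb N[\eps]$-linear combination of atoms.

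Now read $\eps$ as multiplication by an additional input $t$, and $\dd$ as the difference quotient with step $t$. Each atom becomes a valid expression, with a formal value in the field $K$ built on $\QQ(t,x)$. We claim that these values are linearly independent over $\QQ(t)$.

Consider the group algebra of $(K^n,+)$ over $\QQ(t)$, with basis elements $\tau^a$. By Lemma~\ref{lem:delta}(i), the value of $(\mu f_i)(0)$ is found by substituting
\[ \Delta_0(v)\mapsto\tau^{v},\qquad \Delta_j(v)\mapsto t^{-j}(\tau^{t^jv}-1)\quad(j\geq1) \]
in $\mu$, and then applying the linear map $\tau^a\mapsto u^i_{a,0}$. Suppose that the atoms $b$ up to some nesting height have independent values. Then the vectors $t^j[b]e_l$ are linearly independent over $\mathbb Z$. So the images of the symbols $\Delta_j(be_l)$ are algebraically independent over $\QQ(t)$, and the images of distinct monomials are linearly independent. The elements $x_i$ and $u^i_{a,0}$ are linearly independent in $K$. Hence the atoms up to the next height have independent values, which proves the claim.

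If an equation is not provable, the normal forms of its two sides differ, and so do their formal values. By Lemma~\ref{lem:formal}(iii), the two sides differ for some real polynomial $f$ and real $x$ and $t$. For this $f$ and $x$, their difference is a nonzero real polynomial in $t$. It does not vanish at the nonzero infinitesimal $h$, so the equation fails in the hyperreal model. The converse holds because that model is a weak difference category.
\end{proof}

\section{Conclusions and Future Work}

We have shown that the slope completes the calculus of derivatives and finite differences. It expresses every smooth functional that arithmetic, tests, loops and function calls can compute, and two axioms account for all the equations between them. When the step is instead a fixed infinitesimal, the complete list of laws is that of Cartesian difference categories with \Cd6 removed.

Theorem~\ref{thm:main} assumes smoothness on an open set of functions $f$. It makes no claim about programs that are smooth only because of special properties of one particular $f$. It also does not cover root extraction. For $s=\sqrt{x_1^2+x_2^2}$, the functional $f(s)+f(-s)$ is smooth although its nodes are not, so Lemma~\ref{lem:nodes} has no direct analogue. A theorem for such programs should presumably use divided differences at the unordered roots of a polynomial.

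Two further questions seem natural. The first is whether full completeness extends to all higher types, for a Cartesian closed version of slope categories. Our theorem treats programs that take first-order functions as arguments. The second concerns cost. The algorithm of Corollary~\ref{cor:effective} is a search, and it would be useful to bound the size of the safe program in the manner of~\cite{Strassen}.

\end{document}
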